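\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A Composition Product for HOMFLY-PT Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger's composition product expresses the HOMFLY-PT polynomial of a diagram at $a=a_1a_2$ in terms of the polynomials of its subdiagrams at $a_1$ and $a_2$. We lift this formula to HOMFLY-PT homology, with $a_1$ and $a_2$ independent, for every link diagram and over every commutative ring. The result is a quadruply graded spectral sequence from the homologies of the subdiagrams to the homology of the link. A version with $a_1=q$ starts at the direct sum which Dowlin found in the knot Floer cube of resolutions.
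\end{abstract}

\section{Introduction}

In \cite{Jaeger}, Jaeger showed that the HOMFLY-PT polynomial of a link can be computed by splitting a diagram into two subdiagrams in all possible ways. Dowlin \cite{Dowlin1} found a special case of this formula, which is called the composition product, inside knot Floer homology. He placed a basepoint filtration on the cube of resolutions of Ozsv\'ath--Szab\'o \cite{OS} and Manolescu \cite{Manolescu}. For a decorated braid diagram $D$ of a knot and $\Z_2$ coefficients, his main theorem identifies the filtered $E_2$ page with
\begin{equation}\label{dowlin}
\bigoplus_{\substack{f\text{ admissible}\\ f(e_0)=2}} H_1(D_{f,1})\otimes H_H(D_{f,2},\cT(f)).
\end{equation}
Here $H_1$ is $sl_1$ homology, and the second factor is middle HOMFLY-PT homology reduced once at each turn of $f$. The Euler characteristic of this sum is the HOMFLY-PT polynomial with $a$ replaced by $aq$. The sum is not an invariant, and Dowlin viewed it as the beginning of a categorification of Jaeger's formula.

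For fully singular diagrams more is known. Wagner \cite{Wagner} lifted the composition product to the $sl_n$ homology of graphs, and Dowlin \cite{Dowlin2} lifted the case $a_1=q$ to the HOMFLY-PT homology of singular braids. These isomorphisms come from counting dimensions, so they carry no information about the edge maps of the cube. Later work treats the unfiltered $E_2$ page \cite{Dowlin3} and connects HOMFLY-PT homology to knot Floer homology over $\Q$ \cite{BPRW}, but does not give a composition product for the HOMFLY-PT homology of links. We will prove one, with both variables free and with no condition on the diagram or the coefficients.

To state it we need labelings. Let $D$ be an oriented link diagram in the plane. A \emph{labeling} $f$ assigns $1$ or $2$ to each edge, in such a way that at every crossing the incoming edges carry the same pair of labels as the outgoing edges. The edges labeled $i$ form a diagram $D_{f,i}$. View each crossing with its strands pointing up. A crossing at which both labels occur is a \emph{turn} if its two left edges have the same label, and is \emph{diagonal} otherwise. We call $f$ \emph{admissible} if the label $2$ is on the left at every positive turn and on the right at every negative turn. Let $\cT_\pm(f)$ be the numbers of positive and negative turns, let $\cT(f)$ be their sum, and let $\cD(f)$ be the sum of the signs of the diagonal crossings, which is even. The rotation number $r(D)$ is the number of counterclockwise Seifert circles minus the number of clockwise ones.

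Normalize the framed HOMFLY-PT polynomial so that $\mathcal P(a,\emptyset)=1$, a positive curl multiplies it by $a^{-1}$, and $\mathcal P(a,D_+)-\mathcal P(a,D_-)=(q^{-1}-q)\mathcal P(a,D_0)$. Jaeger's formula is
\begin{equation}\label{jaeger}
\mathcal P(a_1a_2,D)=\sum_{f\text{ admissible}}(-1)^{\cT_-(f)}(q^{-1}-q)^{\cT(f)}a_1^{-r(D_{f,2})}a_2^{r(D_{f,1})}\,\mathcal P(a_1,D_{f,1})\,\mathcal P(a_2,D_{f,2}).
\end{equation}

Let $H_H(D)$ be the unreduced HOMFLY-PT homology of the link represented by $D$, normalized to have Euler characteristic $\mathcal P(a,D)$. We write degrees and grading shifts as monomials in $q$, $a$ and a homological variable $h$, so that Euler characteristics are taken at $h=-1$. Let $V_+$ and $V_-$ be vector spaces of graded dimensions $qh^{-1}+q^{-1}$ and $q+q^{-1}h$, and set
\[
\omega(f)=a_1^{-r(D_{f,2})}a_2^{r(D_{f,1})}h^{-\cD(f)}.
\]

\begin{thm}\label{main}
Let $D$ be any oriented link diagram, and take coefficients in any field. There is a spectral sequence, graded by $q,a_1,a_2$ and $h$, whose first page is
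\[
\bigoplus_{f\text{ admissible}}\omega(f)\,H_H(D_{f,1})\otimes H_H(D_{f,2})\otimes V_+^{\otimes\cT_+(f)}\otimes V_-^{\otimes\cT_-(f)},
\]
with $a=a_i$ on $H_H(D_{f,i})$, and which converges to $H_H(D)$ with $a=a_1a_2$.
\end{thm}

The Euler characteristic of this statement is (\ref{jaeger}). The first page has one more grading than the limit, and everything whose $a_1$- and $a_2$-degrees differ must cancel. For a braid the terms that remain are quite special. Write $H_H^i$ for the summand of Hochschild degree $i$, which on $b$ strands is the summand of degree $a^{2i-b}$.

\begin{cor}\label{extreme}
Let $D$ be the clockwise closure of a braid. For each $i$ there is a spectral sequence, graded by $q$ and $h$, from
\[
\bigoplus_f h^{-\cD(f)}\,H_H^0(D_{f,1})\otimes H_H^i(D_{f,2})\otimes V_+^{\otimes\cT_+(f)}\otimes V_-^{\otimes\cT_-(f)}
\]
to $H_H^i(D)$. The sum is over the admissible labelings for which $D_{f,2}$ has exactly $i$ strands.
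\end{cor}

Thus every Hochschild degree is assembled from the lowest and highest Hochschild degrees of subdiagrams. This should be compared with the work of Bezrukavnikov and Tolmachov \cite{BT}, who filter the object representing each Hochschild degree by products of Jucys--Murphy braids.

Theorem \ref{main} comes from a statement about complexes. For a commutative ring $k$ and a polynomial $p\in k[x]$, let $C_p(D)$ be the HOMFLY-PT complex equipped with Rasmussen's additional differential for the potential with derivative $p$ (Section \ref{complexes}). Its homology is $H_H(D)$ when $p=0$, and is $sl_m$ homology when $p=x^m$ and $k=\Q$. Given $p_1,p_2\in k[x]$ and an admissible labeling $f$, define
\begin{equation}\label{Jf}
J_f=\omega(f)\;C_{p_1}(D_{f,1})\otimes_k C_{p_2}(D_{f,2})\otimes\bigotimes_{c\text{ a turn}}\mathcal K_c .
\end{equation}
Tensoring with $\mathcal K_c$ means taking the cone of the difference of the two edge variables which meet at $c$, graded like $V_+$ or $V_-$ according to the sign of $c$. We call a differential on an ordered direct sum of complexes \emph{triangular} if it agrees with the given differential on each summand up to terms in later summands.

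\begin{thm}\label{chain}
Let $D$ be any oriented link diagram, $k$ any commutative ring, and $p_1,p_2\in k[x]$. Then $C_{p_1p_2}(D)$ is homotopy equivalent to $\bigoplus_{f\text{ admissible}}J_f$ with a triangular differential. If $k$ is graded and $p_i$ is homogeneous of degree $a_i^2$, the equivalence preserves all gradings.
\end{thm}

There is also a decorated version. Mark an edge $e_0$, and place the point at infinity so that the unbounded region is on its left. A root $U\in k$ of $p$ determines a smaller complex $\overline C_p(D)$. For $p=0$ it computes middle HOMFLY-PT homology if $U$ is a polynomial variable, and reduced homology if $U=0$. Define $\overline J_f$ by replacing $C_{p_2}$ with $\overline C_{p_2}$ and $\omega(f)$ with $a_1^{-1}\omega(f)$ in (\ref{Jf}).

\begin{thm}\label{marked}
If $U$ is a root of $p_2$, then $\overline C_{p_1p_2}(D)$ is homotopy equivalent to the sum of the $\overline J_f$ over admissible $f$ with $f(e_0)=2$, with a triangular differential. Gradings are preserved as in Theorem \ref{chain} when $U$ is homogeneous of degree $q^2$.
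\end{thm}

\begin{cor}\label{floer}
The sum (\ref{dowlin}), and hence the basepoint-filtered $E_2$ page of the knot Floer cube of resolutions, is the first page of a spectral sequence converging to middle HOMFLY-PT homology with $a$ replaced by $aq$. The same is true of the reduced versions.
\end{cor}

Taking $p_1=x^m$ and $p_2=0$ extends this corollary from $sl_1$ to every $sl_m$, and to all links, diagrams and coefficient rings. Our arguments are algebraic throughout, and we make no claim that the differentials in Corollary \ref{floer} count holomorphic discs.

The idea of the proof is visible for a circle, where $C_p$ is the cone of $p$ on $k[x]$. If $p_1$ and $p_2$ have indeterminate coefficients, Theorem \ref{chain} is the exact sequence
\[
0\to k[x]/(p_2)\xrightarrow{\;p_1\;}k[x]/(p_1p_2)\to k[x]/(p_1)\to0 .
\]
This sequence does not survive setting $p_1=p_2=0$, but the corresponding filtration of free resolutions does. In Sections \ref{filtration} and \ref{labeling} we find such a filtration at every vertex of the cube of a braid, with the edge maps respecting it. HOMFLY-PT homology is defined only through braids, so a general diagram must first be braided. This creates many new labelings, and in Section \ref{general} we cancel them.

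Several ideas are borrowed. We order labelings by the heights which underlie Dowlin's basepoint filtration. The filtration itself is modeled on Soergel's filtrations by support \cite{Soergel}, and we test it in codimension one, as in \cite{GKM}. Splitting a deformed theory according to the roots of its potential is the method of \cite{RoseWedrich}, and two-colored curves are basic to \cite{MOY,RW}. Recovering HOMFLY-PT homology from potentials of large degree goes back to \cite{Rasmussen}, and was applied to the composition product of graphs in \cite{Dowlin2}.

\section{Background and Notation}

\subsection{Singular Braids}

By a \emph{closed braid} we mean the closure of an upward braid on $b$ strands in which the first $b_0$ strands are closed to the left and the others to the right. Any $0\le b_0\le b$ is allowed, so these are the braid closures on $S^2$ with an arbitrary point at infinity. Cut the closing arcs, and give each edge $e$ of the open braid a variable $x_e$ of degree $q^2$. The variables at the bottom are $x_1,\dots,x_b$, those at the top are $x_1',\dots,x_b'$, and $R=\Z[x_1,\dots,x_b]$. At a crossing we write $\alpha,\beta$ for the left and right incoming variables and $\alpha',\beta'$ for the left and right outgoing ones.

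A complete resolution $S$ smooths or singularizes every crossing. Let $|S|$ be its number of singular vertices. The Bott--Samelson bimodule $B(S)$ is the quotient of $\Z[x_e]$ by $\alpha'+\beta'-\alpha-\beta$ at every crossing, by $\alpha'-\alpha$ at every smoothing, and by $(\alpha'-\alpha)(\alpha'-\beta)$ at every singular vertex. We put $1\in B(S)$ in degree $q^{-|S|}$. The \emph{unzip} map from a singularization to a smoothing is the quotient map, and the \emph{zip} map in the other direction is multiplication by $\alpha'-\beta$.

The Hochschild cohomology $\HH^\bullet(S)$ is the cohomology of $B(S)\otimes\Lambda[\theta_1,\dots,\theta_b]$ with respect to $d_+=\sum(x_i'-x_i)\theta_i$, where the $\theta_i$ have no $q$-degree. In particular $\HH^0(S)\subset B(S)$ is the annihilator of all the $x_i'-x_i$. Over $\Frac R$ the ring $B(S)$ is a product of fields, so there $\HH^\bullet(S)$ is generated by $\HH^0(S)$ under multiplication by the $\theta_i$. Set
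\[
\chi_S(a)=(q/a)^b\sum_i(-a^2)^i\Hilb\HH^i(S),
\]
where $\Hilb$ is the Hilbert series. Let $\langle S\rangle_n$ be the $sl_n$ graph polynomial of \cite{MOY}. The next lemma is well known over $\Q$ \cite{Rasmussen}, and we prove the integral version in the appendix.

\begin{lem}\label{free}
Each $\HH^i(S)$ is a finitely generated graded free $R$-module, and $\chi_S(q^n)=\langle S\rangle_n$ for all $n\ge1$.
\end{lem}

\subsection{The Composition Product for Graphs}

A labeling of $S$ is a labeling $f$ of the diagram for which no diagonal crossing is smoothed in $S$. It splits $S$ into singular braids $S_{f,1}$ and $S_{f,2}$. Let $\tau(f)$ be the number of singularized turns with $2$ on the left minus the number with $2$ on the right. Wagner \cite[Lemma 1]{Wagner} proved that
\begin{equation}\label{wagner}
\chi_S(a_1a_2)=\sum_f q^{\tau(f)}a_1^{-r(S_{f,2})}a_2^{r(S_{f,1})}\,\chi_{S_{f,1}}(a_1)\,\chi_{S_{f,2}}(a_2)
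\end{equation}
whenever $a_1=q^m$ and $a_2=q^n$ with $m,n\ge1$, the sum being over all labelings of $S$. Both sides are Laurent polynomials in $a_1,a_2$ over $\Q(q)$, so (\ref{wagner}) holds identically. We also recall that $\langle S\rangle_1$ is $1$ if $|S|=0$ and is $0$ otherwise.

\subsection{The Complexes $C_p(D)$}\label{complexes}

The form $\sum_i x_i^j\,dx_i$ is an $R$-linear combination of the differentials of the elementary symmetric polynomials, as one sees from the logarithmic derivative of $\prod(1-zx_i)$. Symmetric polynomials in $x$ and in $x'$ agree in $B(S)$. Hence there are homogeneous $g_i\in\Z[x,x']$ with $g_i(x,x)=x_i^j$ such that $\sum(x_i'-x_i)g_i=0$ in every $B(S)$. The operator $\sum g_i\,\partial/\partial\theta_i$ anticommutes with $d_+$, and so induces a map $\iota_{x^j}$ on $\HH^\bullet(S)$. Extending linearly, we obtain for each $p\in k[x]$ a differential $\iota_p$ on $\HH^\bullet(S)\otimes k$. It commutes with zips, unzips and edge variables, and
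\begin{equation}\label{homotopy}
\iota_p\theta_i+\theta_i\iota_p=p(x_i).
\end{equation}
When $k$ is a domain, $\iota_p$ is the only $k[x_1,\dots,x_b]$-linear map of Hochschild degree $-1$ satisfying (\ref{homotopy}). Indeed, this is clear over the fraction field, and $\HH^\bullet(S)$ is free. Define
\[
K_p(S)=\Big(\bigoplus_i q^ba^{2i-b}h^{-i}\,\HH^i(S)\otimes k,\ \iota_p\Big).
\]
It is a graded complex when $p$ has degree $a^2$.

For a closed braid $D$, let $C_p(D)$ be the total complex of the cube whose vertices are the $K_p(S)$ and whose edges are
\[
h^{-1}(\text{singular})\xrightarrow{\text{unzip}}q^{-1}(\text{smooth})\qquad\text{and}\qquad q\,(\text{smooth})\xrightarrow{\text{zip}}h\,(\text{singular})
\]
at positive and negative crossings respectively. The homology of $C_0(D)$ is $H_H(D)$ \cite{Khovanov}. After a shift by $a^{w(D)}$, where $w$ is the writhe, it is a link invariant \cite{KR2}, even over $\Z$ \cite{Krasner}. The identification of $C_{x^m}(D)$ over $\Q$ with the $sl_m$ complex of \cite{KR1} is due to Rasmussen \cite{Rasmussen}; see also Lemma \ref{compare}.

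If $e_0$ is marked, we cut through it. Its variable is then $x_*=x_{b_0+1}$, and we write $\theta_*=\theta_{b_0+1}$. Since $\sum(x_i'-x_i)=0$ in $B(S)$, we have $d_+=\sum(x_i'-x_i)(\theta_i-\theta_*)$. Thus $\HH^\bullet(S)$ is the tensor product of $\Lambda[\theta_*]$ with a free $R$-module, the homology of the braid with the marked strand left open. If $p(U)=0$, then by (\ref{homotopy}) we may form the quotient complex
\[
\overline K_p(S)=(a/q)\,K_p(S)\big/\big(\theta_*K_p(S)+(x_*-U)K_p(S)\big).
\]
The cube of these is $\overline C_p(D)$.

Now let $D$ be arbitrary. By the algorithm of Yamada and Vogel \cite{Yamada,Vogel} (see also \cite[\S2.2]{BB}), there is a sequence of diagrams
\begin{equation}\label{vogel}
D=D^0,\ D^1,\ \dots,\ D^m=\widehat D
\end{equation}
in which $\widehat D$ is a closed braid and each step is a Reidemeister II move creating two crossings between antiparallel strands. We fix such a sequence. The moves can be kept away from the point at infinity and, in the decorated case, from a short arc joining it to the marked point. A labeling $f$ of $D^j$ has a \emph{straight extension} to each later diagram, in which strands keep their labels through the new crossings. Let $\hat f$ be its straight extension to $\widehat D$. It has the same turns as $f$, and $\omega(\hat f)=\omega(f)$. The closed braid $\widehat D_{\hat f,i}$ represents the same link as $D_{f,i}$ and has the same writhe. We define $C_p(D)=C_p(\widehat D)$ and $C_p(D_{f,i})=C_p(\widehat D_{\hat f,i})$, and likewise for $\overline C_p$. Thus $J_f=J_{\hat f}$.

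\section{The Labeling Filtration}\label{filtration}

In this section and the next, $D$ is a closed braid. Fix $N\ge b+1$, and let
\[
A=\Z[u_0,\dots,u_N,v_0,\dots,v_N],\qquad P_1=\sum u_ix^i,\qquad P_2=\sum v_ix^i,\qquad P=P_1P_2 .
\]
Give $u_i$ and $v_i$ the degrees $a_1^2q^{-2i}$ and $a_2^2q^{-2i}$. All graded modules over $A$ which we consider are finitely generated abelian groups in each degree. To work \emph{over} a field $\F$ will mean to replace $A$ by $A\otimes\F$.

Let $M_p(S)$ be the homology of $K_p(S)$ in degree $h^0$, which is a quotient of $\HH^0(S)\otimes k$.

\begin{lem}\label{acyclic}
Let $k$ be a polynomial ring over a field, and suppose that the coefficients of $p\in k[x]$ generate the unit ideal or an ideal of height at least $b+2$. Let $K$ be a complex of finitely generated free $k[x_1,\dots,x_b]$-modules in degrees $-b,\dots,0$, whose homology is killed by every $p(x_i)$. Then $K$ is a resolution of a module $M$ which is torsion-free over $k$. An element of $M\otimes\Frac k$ lies in $M$ if it lies in $M_\fp$ for every height one prime $\fp$ of $k$.
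\end{lem}

\begin{proof}
Let $\fq$ be a prime containing all the $p(x_i)$, and let $\fp=\fq\cap k$. If $p\ne0$ modulo $\fp$, then $\fq$ is a closed point of the fiber over $\fp$, and $\hgt\fq=\hgt\fp+b$. Otherwise $\hgt\fq\ge b+2$. In particular $K$ is exact at all primes of height less than $b$. By the acyclicity lemma \cite[\S1.4]{BH}, a free complex of length $b$ over a regular ring with this property is a resolution.

By the Auslander--Buchsbaum formula, the associated primes of $M$ have height at most $b$, so they lie over $\fp=0$. For $0\ne g\in k$, the associated primes of $M/gM$ have height at most $b+1$, so they lie over primes of height one. These two facts give the remaining claims.
\end{proof}

By (\ref{homotopy}), the lemma applies over any field to $K_P(S)$, and to the complex
\[
K_f(S)=K_{P_1}(S_{f,1})\otimes_AK_{P_2}(S_{f,2}).
\]
So $K_P(S)$ resolves $M_P(S)$, and $K_f(S)$ resolves $M_f(S)=M_{P_1}(S_{f,1})\otimes_AM_{P_2}(S_{f,2})$. By the universal coefficient theorem the same holds over $\Z$, and these modules are free abelian groups.

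These modules consist of functions on a finite set. Let $k$ and $p$ be as in Lemma \ref{acyclic}, and suppose that $p$ has degree $n$ and has $n$ distinct roots in an algebraic closure $L$ of $\Frac k$. A \emph{coloring} $\gamma$ of $S$ assigns a root to each edge variable so that the relations of $B(S)$ hold, $\gamma(x_i')=\gamma(x_i)$ for all $i$, and $\gamma(\alpha)\ne\gamma(\beta)$ at each singular vertex.

\begin{lem}\label{color}
Evaluation identifies $M_p(S)\otimes L$ with the space of $L$-valued functions on the colorings of $S$. If $\cO\subset L$ is a $k$-algebra which contains the roots, and in which their differences are units, then every $\cO$-valued function comes from $M_p(S)\otimes\cO$.
\end{lem}

\begin{proof}
Evaluation kills the image of $\iota_p$, because $\gamma(g_i)=p(\gamma(x_i))=0$ for the coefficients $g_i$ of $\iota_p$.

Fix a coloring $\gamma$. At each singular vertex take the factor $\alpha'-\beta$ if $\gamma(\alpha')=\gamma(\alpha)$, and the factor $\alpha'-\alpha$ otherwise. Let $\phi$ be the product of these factors. Then $x_i'\phi=x_{w(i)}\phi$, where the permutation $w$ is found by following colors through the vertices. Strands of the same color never cross, and the colors at the top and bottom agree, so $w=1$. Thus $\phi\in\HH^0(S)$, and $\phi(\gamma)$ is a unit of $\cO$. Multiplying $\phi$ by an interpolating polynomial gives the indicator function of $\gamma$. This proves surjectivity.

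Filter $K_p(S)\otimes L$ by degree, giving each $\theta_i$ the degree of $x^n$. The associated graded complex is isomorphic to $K_{x^n}(S)$, which is a resolution. Hence $M_p(S)\otimes L$ has dimension $\langle S\rangle_n|_{q=1}$. Iterating (\ref{wagner}) shows that this is the number of colorings.
\end{proof}

A coloring by roots of $P$ determines a labeling, in which an edge has label $i$ if its color is a root of $P_i$. The colorings with labeling $f$ are the pairs of colorings of $S_{f,1}$ and $S_{f,2}$. At each singular vertex where both labels occur, set each outgoing variable equal to the incoming variable with the same label. This defines a ring map $B(S)\to B(S_{f,1})\otimes B(S_{f,2})$, which carries $\HH^0(S)$ into $\HH^0(S_{f,1})\otimes\HH^0(S_{f,2})$. By Lemma \ref{color} and torsion-freeness it induces a map
\[
\rho_f\colon M_P(S)\to M_f(S),
\]
which is restriction of functions. The $\rho_f$ are jointly injective, and $P_{f(e)}(x_e)$ kills $M_f(S)$ for every edge $e$. If $f$ is a labeling of $D$ but not of $S$, we put $M_f(S)=0$.

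The \emph{height} $\eta_f$ of a labeling is the function on the regions of the diagram which vanishes on the unbounded region, is constant across edges labeled $1$, and increases by one as we cross an edge labeled $2$ from its left to its right. It determines $f$. Number the regions in any way, and order labelings lexicographically by their heights. In the decorated case we start with the region to the right of the marked point, so that the labelings with $f(e_0)=2$ come last. The \emph{labeling filtration} is
\[
F^fM_P(S)=\bigcap_{g<f}\ker\rho_g .
\]
Its graded piece at $f$ is isomorphic to $\rho_f(F^fM_P(S))$. In the next section we compute this submodule of $M_f(S)$.

\section{The Complex of a Labeling}\label{labeling}

\subsection{Two Colors}

We begin with colorings by two indeterminates $s$ and $t$. Replace each singular vertex of $S$ by a cap joining its incoming edges and a cup joining its outgoing edges. This gives a collection of $\kappa$ disjoint curves in the plane, and $\langle S\rangle_2=(q+q^{-1})^\kappa$. Colorings by $s$ and $t$ correspond to orientations of these curves, with edges colored $t$ traversed forwards and edges colored $s$ backwards. For such a coloring set
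\[
n(\gamma)=\#\{i>b_0:\gamma(x_i)=t\}+\#\{i\le b_0:\gamma(x_i)=s\}+\#\{\text{singular vertices with }\gamma(\alpha')=t\}.
\]

\begin{lem}\label{two}
Let $\cO$ be a domain containing $\F[s,t]$, let $\phi\in\HH^0(S)\otimes\cO$, and let $\gamma$ be a coloring by $s$ and $t$. Suppose that $\phi$ vanishes at every coloring obtained from $\gamma$ by reversing a nonempty set of clockwise curves. Then $\phi(\gamma)$ is divisible by $(s-t)^{n(\gamma)}$.
\end{lem}

\begin{proof}
Let $\kappa_-$ be the number of clockwise curves of $\gamma$, and let $d=(b+|S|-\kappa)/2$. We first compute the total rotation number $\kappa-2\kappa_-$ of the curves. A closing arc contributes $-1$ if it is counted in $n(\gamma)$, and $+1$ otherwise. A cap contributes $-\frac12$ if $\gamma(\alpha)=t$ and $+\frac12$ otherwise, and a cup does the same with $\alpha'$ in place of $\alpha$. The sum of the positions of the strands colored $t$ is the same at the top and the bottom of the braid, so equally many singular vertices have $\gamma(\alpha)=t$ and $\gamma(\alpha')=t$. Therefore $\kappa-2\kappa_-=b+|S|-2n(\gamma)$, that is,
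\begin{equation}\label{rotation}
n(\gamma)=d+\kappa_-.
\end{equation}

Next we construct $\psi\in\HH^0(S)$, homogeneous of polynomial degree $d$, whose value at every coloring by $s$ and $t$ is $\pm(s-t)^d$. Write $S$ as a word in letters $\sigma_1,\dots,\sigma_{b-1}$ and induct on its length, taking $\psi=1$ for the empty word. In a nonempty word, either the highest letter occurs once, or commuting distant letters produces a subword $\sigma_i\sigma_i$ or $\sigma_i\sigma_{i-1}\sigma_i$. To see this, take two consecutive occurrences of the highest letter, and pass to the next lower letter whenever it occurs twice between them.

If there is a subword $\sigma_i\sigma_i$, let $S_0$ be obtained by deleting one of its letters. Both $|S|$ and $\kappa$ drop by one, so $d$ is unchanged. The inclusion $B(S_0)\to B(S)$ carries the element for $S_0$ to one for $S$.

In the other two cases, let $S_0$ be obtained by smoothing the single highest letter, or the middle letter of $\sigma_i\sigma_{i-1}\sigma_i$. Now $\kappa$ goes up by one, so $d$ drops by one. Every coloring of $S$ has $\alpha'=\alpha$ at this vertex. In the first case this is because the braid is closed. In the second it is because the colors of $\beta$ and $\beta'$ both differ from the color in position $i+1$. The zip map therefore multiplies values by $\pm(s-t)$, and carries the element for $S_0$ to one for $S$.

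Choose an edge variable $z_j$ on each curve. The $2^\kappa$ products of $\psi$ with squarefree monomials in the $z_j$ are linearly independent functions. They span a free submodule of $M_{(x-s)(x-t)}(S)$ over $\F[s,t]$ of graded rank $(q+q^{-1})^\kappa$. By Lemmas \ref{free} and \ref{acyclic} the whole module has the same Hilbert series, so they form a basis.

Hence $\phi$ agrees on colorings with $\psi\,g(z_1,\dots,z_\kappa)$ for some polynomial $g$ over $\cO$. Take the alternating sum of the values of $g$ over all reorientations of the clockwise curves of $\gamma$. This is an iterated difference, so it is divisible by $(s-t)^{\kappa_-}$. By hypothesis it equals $\pm g(\gamma)$. The lemma now follows from (\ref{rotation}).
\end{proof}

\subsection{Complete Resolutions}

For a labeling $f$ of $S$, define
\[
\varepsilon_f=\prod_{\substack{i>b_0\\ f(x_i)=2}}P_1(x_i)\ \prod_{\substack{i\le b_0\\ f(x_i)=1}}P_2(x_i)\ \prod_{\substack{\text{singular vertices with}\\ f(\alpha')=2,\ f(\beta')=1}}(\alpha'-\beta').
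\]
Over any field, $\varepsilon_f$ is nonzero at each coloring with labeling $f$, so it acts injectively on $M_f(S)$.

\begin{thm}\label{vertex}
We have $\rho_f(F^fM_P(S))=\varepsilon_fM_f(S)$. The map $\varepsilon_f^{-1}\rho_f$ identifies the graded piece of $M_P(S)$ at $f$ with
\begin{equation}\label{piece}
q^{\tau(f)}a_1^{-r(S_{f,2})}a_2^{r(S_{f,1})}\,M_f(S).
\end{equation}
\end{thm}

\begin{proof}
We first work over a field $\F$. Let $\phi\in F^fM_P(S)$, and let $\Res\in A$ be the resultant of $P_1$ and $P_2$. On $M_f(S)$, each factor in the first two products of $\varepsilon_f$ divides $\Res$. So does each $\alpha'-\beta'$, since it divides $P_1(\alpha')-P_1(\beta')=P_1(\alpha')$. Thus $\varepsilon_f^{-1}\rho_f\phi\in M_f(S)[\Res^{-1}]$. By Lemma \ref{acyclic}, to show that this element lies in $M_f(S)$ we need only localize at a height one prime $\fp$ containing $\Res$.

Neither $u_N$ nor $v_N$ divides $\Res$, so neither lies in $\fp$. Invert them, and adjoin the roots of $P_1$ and $P_2$. This gives a finite extension, which is a polynomial ring in the roots over $\F[u_N^{\pm1},v_N^{\pm1}]$. There is a prime over $\fp$ of the form $(s-t)$, where $s$ is a root of $P_1$ and $t$ is a root of $P_2$. Its local ring $\cO$ is faithfully flat over $A_\fp$, and all differences of roots other than $\pm(s-t)$ are units in $\cO$. By Lemma \ref{color}, $M_f(S)\otimes\cO$ consists of all $\cO$-valued functions on the colorings with labeling $f$. So we must show that $\varepsilon_f(\gamma)$ divides $\phi(\gamma)$ in $\cO$ for each such coloring $\gamma$.

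Let $S'$ be the singular braid formed by the edges which $\gamma$ colors $s$ or $t$, and let $S''$ be formed by the others. Lift $\phi$ to $\HH^0(S)\otimes A$, restrict it to $\HH^0(S')\otimes\HH^0(S'')\otimes A$, and evaluate the second factor at $\gamma$. This gives $\phi'\in\HH^0(S')\otimes\cO$. Its values at the colorings of $S'$ by $s$ and $t$ are the values of $\phi$ at the colorings which agree with $\gamma$ on $S''$.

Reversing a clockwise curve of $S'$ lowers the height by one inside that curve and leaves it unchanged outside. Reversing a nonempty set of clockwise curves therefore gives a labeling $g<f$, on which $\phi$ vanishes. By Lemma \ref{two}, $\phi(\gamma)$ is divisible by $(s-t)^{n(\gamma|_{S'})}$. Comparing definitions, this is $\varepsilon_f(\gamma)$ up to a unit. We have shown that $\rho_f(F^fM_P(S))\subset\varepsilon_fM_f(S)$.

We now count. Suppose that $S_{f,i}$ has $b_i$ strands, and that the three products in $\varepsilon_f$ have $n_1,n_2,n_3$ factors. Let $n_4$ be the number of singular vertices where both labels occur. The normalizations of $M_P(S)$ and $M_f(S)$ differ by $q^{-n_4}a_1^{-b_2}a_2^{-b_1}$, and $\varepsilon_f$ has degree $a_1^{2n_1}a_2^{2n_2}q^{2n_3}$. We have $2n_1-b_2=-r(S_{f,2})$ and $2n_2-b_1=r(S_{f,1})$. The two kinds of diagonal crossing occur equally often, so $2n_3-n_4=\tau(f)$. Hence $\varepsilon_f^{-1}\rho_f$ is a degree-preserving injection of the graded piece into (\ref{piece}). The free resolutions give
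\[
\Hilb M_P(S)=\chi_S(a_1a_2)\Hilb A,\qquad \Hilb M_f(S)=\chi_{S_{f,1}}(a_1)\chi_{S_{f,2}}(a_2)\Hilb A .
\]
By (\ref{wagner}), all of these injections are isomorphisms.

Finally we work over $\Z$. Assume by induction on $f$ that the formation of $F^fM_P(S)$ commutes with tensoring by each prime field. The group $M_f(S)/\varepsilon_fM_f(S)$ is torsion-free, because $\varepsilon_f$ is injective modulo every prime. So the inclusion $\rho_f(F^fM_P(S))\subset\varepsilon_fM_f(S)$ follows from the one over $\Q$. The resulting map to $\varepsilon_fM_f(S)$ is onto modulo every prime, so it is onto. Its target is a free abelian group, so its kernel also commutes with tensoring. This kernel is the next term of the filtration, which completes the induction.
\end{proof}

\subsection{The Whole Complex}

Let $\cM_p(D)$ be the complex obtained by placing $M_p(S)$ at each vertex of the cube. The projection $C_P(D)\to\cM_P(D)$ is a quasi-isomorphism. For an admissible labeling $f$, let $\cJ_f$ be the complex (\ref{Jf}) formed with $P_1$ and $P_2$. For a non-admissible $f$, use the same formula, but let $\mathcal K_c$ be the cone of the identity at each turn which violates admissibility. Then $\cJ_f$ is contractible. In both cases $\cJ_f$ is a bounded complex of finitely generated graded free modules over $A[x_1,\dots,x_b]$.

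\begin{thm}\label{whole}
The labeling filtration is a filtration of $\cM_P(D)$ by subcomplexes, and there is a quasi-isomorphism from $\cJ_f$ to its graded piece at $f$.
\end{thm}

\begin{proof}
Consider an edge of the cube at a crossing $c$. If only one label $i$ occurs at $c$, then $\rho_f$ intertwines the edge map with the edge map of $D_{f,i}$, and $\varepsilon_f$ is the same at both ends. If $c$ is diagonal, then $M_f$ vanishes at the smoothing, and $\rho_f$ kills the image of the zip map because it sets $\alpha'=\beta$. If $c$ is a turn, then $M_f$ is the same module at both ends, and $\rho_f$ intertwines the unzip with the identity and the zip with $\alpha-\beta$. In every case $\ker\rho_f$ is preserved, so we have a filtration by subcomplexes.

At a turn with $2$ on the left, $\varepsilon_f$ has an extra factor $\alpha-\beta$ at the singularization. At a turn with $2$ on the right it has no extra factor. Under the identifications of Theorem \ref{vertex}, the edge maps at a turn are therefore as follows.
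\begin{center}
\begin{tabular}{l|c|c}
 & $2$ on the left & $2$ on the right\\ \hline
positive crossing (unzip) & $\alpha-\beta$ & $1$\\ \hline
negative crossing (zip) & $1$ & $\alpha-\beta$
\end{tabular}
\end{center}
The identity occurs exactly at the turns which violate admissibility.

At an admissible positive turn the two ends are shifted by $qh^{-1}$ and $q^{-1}$, and at an admissible negative turn by $q$ and $q^{-1}h$. The diagonal crossings are all singularized, and together they contribute $h^{-\cD(f)}$. Rotation numbers do not depend on the resolution. Hence the graded piece is given by the formula for $\cJ_f$ with $\cM_{P_i}$ in place of $C_{P_i}$. The resolutions $K_f(S)\to M_f(S)$ commute with the edge maps and edge variables, so they give the required quasi-isomorphism.
\end{proof}

We will combine this with the horseshoe lemma in the following form. Suppose that a bounded complex has a finite filtration, and that each graded piece receives a quasi-isomorphism from a bounded free complex. Then the sum of the free complexes has a triangular differential and a filtered map to the original complex which induces these quasi-isomorphisms. For an acyclic piece we may use the zero complex.

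In particular, the sum of the $\cJ_f$ over admissible $f$ has a triangular differential making it quasi-isomorphic to $C_P(D)$. Both complexes are bounded and free, so they are homotopy equivalent, and they remain so after any change of rings. Taking $N\ge\deg p_1,\deg p_2$ and specializing $P_i$ to $p_i$ proves Theorem \ref{chain} for closed braids.

\subsubsection{An Example}
Let $D$ be the clockwise closure of $\sigma_1^3$, let $p_1=p_2=0$, and consider the degree $a_1^0a_2^0$, which is Hochschild degree one. Four labelings contribute. One has three turns, and the homology of its complex is free over $\F[x]$ of graded rank $qh^{-1}(qh^{-1}+q^{-1})^2$. Each of the other three has one turn and two diagonal crossings, and contributes $qh^{-3}$. The corresponding part of the homology of the trefoil has graded rank $q^{-1}h^{-1}+(q+q^3)h^{-3}$. So two generators of degree $qh^{-3}$ cancel the two of degree $qh^{-2}$.

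\subsection{The Marked Edge}

Let $\overline A=A[x_*]/(P_2(x_*))$, and form $\overline C_P(D)$ and $\overline{\cJ}_f$ over $\overline A$ with the root $U=x_*$. Let $\cM'\subset\cM_P(D)$ be the term of the filtration made up of the labelings with $f(e_0)=2$.

\begin{lem}\label{mark}
There is a quasi-isomorphism $\overline C_P(D)\to a_2a_1^{-1}q^{-1}\cM'$. After the same shift, the graded piece of $\cM'$ at $f$ receives a quasi-isomorphism from $\overline{\cJ}_f$. These maps are $\overline A$-linear.
\end{lem}

\begin{proof}
Let $Q=A[x_*]/(P(x_*))$, and form $\overline K_P(S)$ over $Q$. Ignoring its shift, it is the quotient of $K_P(S)$ by $\theta_*K_P(S)+P(x_*)K_P(S)$. By (\ref{homotopy}), this subcomplex is contracted by $\theta_*/P(x_*)$. So $\overline K_P(S)$ is a finite free resolution of $M=M_P(S)$ over $Q$. In the same way $\cJ_f\to\overline{\cJ}_f$ is a quasi-isomorphism up to a shift, and the map of Theorem \ref{whole} factors through it.

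The $Q$-module $\overline A$ has a periodic free resolution whose maps are alternately $P_2(x_*)$ and $P_1(x_*)$. The groups $\operatorname{Tor}^Q_i(M,\overline A)$ are thus periodic for $i\ge1$. They vanish for large $i$, so they vanish for all $i\ge1$. It follows that $\overline K_P(S)\otimes_Q\overline A$ resolves $M/P_2(x_*)M$, and that multiplication by $P_1(x_*)$ maps this module isomorphically to the kernel of $P_2(x_*)$ on $M$. By Lemma \ref{color}, this kernel consists of the functions supported on labelings with $f(e_0)=2$.

All of this commutes with the edge maps. The shifts come from the degree $a_1^2$ of $P_1(x_*)$ and the factor $a/q$ in the definition of $\overline K_p$.
\end{proof}

\section{Arbitrary Diagrams}\label{general}

The braid $\widehat D$ in (\ref{vogel}) has more labelings than $D$, and we must cancel those which are not straight extensions. We will see the cancellation in the matrix factorization complex of a monic polynomial, which makes sense for every diagram, and then lift it to $A$ by a degree argument.

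\subsection{Matrix Factorizations}

Let $k$ be a polynomial ring over a field, and let $W\in k[x]$ have degree at least two and monic derivative $p$, with $\deg p=\deg W-1$. Write $\{\mu,\nu\}$ for the free module on $1$ and $\theta$ with differential $\mu\theta+\nu\,\partial/\partial\theta$.

Suppose that $Y\otimes\{\mu,\nu\}$ is a $2$-periodic complex and that $\nu$ is injective on $Y$. Then the projection to $Y/\nu Y$ is a quasi-isomorphism, since $\theta/\nu$ contracts its kernel. Similarly, if $\mu$ is injective, so is the projection to $(Y/\mu Y)\theta$. We call this \emph{excluding} $\nu$ or $\mu$.

Following \cite{KR1,Rasmussen}, at each crossing of a diagram put $\lambda=\alpha'+\beta'-\alpha-\beta$ and write
\[
W(\alpha')+W(\beta')-W(\alpha)-W(\beta)=\lambda\lambda^*+(\alpha'-\alpha)(\alpha'-\beta)\nu .
\]
The singularization and the smoothing are assigned
\[
\{\lambda,\lambda^*\}\otimes\{(\alpha'-\alpha)(\alpha'-\beta),\nu\}\qquad\text{and}\qquad\{\lambda,\lambda^*\}\otimes\{\alpha'-\alpha,(\alpha'-\beta)\nu\}.
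\]
The edge maps act on the second factor. The unzip fixes $\theta$ and multiplies $1$ by $\alpha'-\beta$, and the zip fixes $1$ and multiplies $\theta$ by $\alpha'-\beta$. We may also subdivide edges, assigning $\{y-y',-(W(y)-W(y'))/(y-y')\}$ to a bivalent vertex with incoming variable $y$ and outgoing variable $y'$. A circle without crossings must be subdivided at least once.

For each complete resolution, the tensor product of these factors is a $2$-periodic complex. Let $\cN(D)$ be the complex formed by the cube of their homologies. By exclusion, it does not depend on the subdivision.

\begin{lem}\label{compare}
If $D$ is a closed braid, then $\cN(D)\cong\cM_p(D)$, linearly over the edge variables.
\end{lem}

\begin{proof}
Put bivalent vertices at the cut, and exclude the first entries of the factors at the crossings, from bottom to top. What remains is $B(S)\otimes k\otimes\Lambda[\theta_1,\dots,\theta_b]$, with the usual zips and unzips and with differential $d_++d_-$. Here $d_-$ lowers the exterior degree, and it induces $-\iota_p$ on $\HH^\bullet(S)\otimes k$ by the uniqueness following (\ref{homotopy}). By Lemma \ref{acyclic}, $H(H(d_+),d_-)$ is $M_p(S)$, concentrated in exterior degree zero. The exterior degree is bounded, so the total homology is naturally $M_p(S)$.
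\end{proof}

The next lemma is the antiparallel Reidemeister II invariance of \cite{KR1,Krasner2}. Those papers work in characteristic zero, so we give a proof.

\begin{lem}\label{RII}
Let $D'$ be obtained from $D$ by an antiparallel Reidemeister II move which creates a bigon. Then $\cN(D')$ is the direct sum of $\cN(D)$ and a contractible complex. The splitting and the contraction are linear over the variables of all edges not on the bigon.
\end{lem}

\begin{proof}
Let $c_1$ be the new positive crossing and $c_2$ the new negative one. Let $y_1,y_2$ be the incoming and outgoing variables at $c_1$ which are not on the bigon, and let $y_3,y_4$ be those at $c_2$. After subdividing, we may assume that these are four different variables. The diagram $D$ is obtained by setting $y_4=y_1$ and $y_2=y_3$. Let $z$ be the variable of the bigon edge which enters $c_1$.

Fix a resolution of the other crossings, and let $Y$ be the tensor product of the factors outside the move. Exclude the two linear forms $\lambda$. This eliminates the second bigon variable, and replaces $Y$ by its quotient $\overline Y$ on which $y_2-y_1=y_3-y_4$. Call this difference $\delta$, and put $\xi=y_2-z$ and $\zeta=y_3-z$. Up to signs, what remains is $\overline Y[z]$ tensored with
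\begin{equation}\label{square}
\big(\{\delta\xi,\nu_1\}\to\{\delta,\xi\nu_1\}\big)\otimes\big(\{\delta,\zeta\nu_2\}\to\{\delta\zeta,\nu_2\}\big).
\end{equation}
Since $p$ is monic, $\nu_1$ and $\nu_2$ have unit leading coefficients as polynomials in $z$.

Taking homology at the four corners of (\ref{square}) gives a complex $H^{-1}\to H^0\to H^1$. Consider the component of the first map which goes to the doubly smoothed corner. Exclude $\delta$ using the factor at $c_2$, and then exclude $\nu_1$ in the source and $\xi\nu_1$ in the target. The map becomes
\[
(\overline Y/\delta)[z]/(\nu_1)\xrightarrow{\;\xi\;}(\overline Y/\delta)[z]/(\xi\nu_1).
\]
Division by $\xi$ gives a left inverse which is linear over all variables but $z$. Similarly, the component of the second map which leaves the doubly smoothed corner becomes the projection $(\overline Y/\delta)[z]/(\zeta\nu_2)\to(\overline Y/\delta)[z]/(\nu_2)$, and taking remainders gives a right inverse. So the three-term complex is the sum of its middle homology and two cones of identity maps.

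The middle homology is therefore canonically the homology of the total complex of the square. In each of the two cones in (\ref{square}), cancel the component of the edge map which is the identity. Up to parity, this leaves
\[
\overline Y[z]\otimes\{\xi,\delta\nu_1\}\otimes\{\zeta,\delta\nu_2\}.
\]
Excluding $\xi$ and then $\zeta$ gives $\overline Y/(y_2-y_3)$, which is the complex of the corresponding resolution of $D$.

Every map we have used is linear over the variables off the bigon and commutes with the edge maps at the other crossings. The lemma follows.
\end{proof}

\subsection{Canceling the Extra Labelings}

Number the regions of $D$ as in Section \ref{filtration}, and carry the numbering along the sequence (\ref{vogel}) as follows. When a move divides a region, give the two parts consecutive numbers in its place, and number the new bigon last. In the decorated case, keep the region to the right of the marked point first. With these choices, straight extension preserves the order of labelings.

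For an interval $I$ of labelings and a complex filtered by labelings, a subscript $I$ will denote the corresponding subquotient.

\begin{thm}\label{cancel}
If $N$ is large, the labelings of $\widehat D$ which are not straight extensions from $D$ can be partitioned into intervals $I$ for which $\cM_P(\widehat D)_I$ is acyclic. In the decorated case, the label of $e_0$ is constant on each interval.
\end{thm}

\begin{proof}
By Theorem \ref{whole} and the horseshoe lemma, there is a triangular differential on the sum $\cJ$ of the $\cJ_g$ over all labelings $g$ of $\widehat D$, such that $\cJ_I$ is quasi-isomorphic to $\cM_P(\widehat D)_I$ for every $I$. The $q$-degrees of the generators of $\cJ$ over $A[x_1,\dots,x_b]$ do not depend on $N$. Take $N\geq b+3$ so large that any two of them differ by less than $2(N-2)$.

For each prime $\ell$, choose $n\in\{N-2,N-1,N\}$ such that $\ell$ divides neither $n+1$ nor $2n+1$. Make $k_\ell=\F_\ell[t]$ an $A$-algebra by sending $P_1$ to $x^n$ and $P_2$ to $x^n-t$. We form $\cN$ over $k_\ell$ with the potential
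\[
W=\frac{x^{2n+1}}{2n+1}-\frac{t\,x^{n+1}}{n+1},
\]
whose derivative is the image of $P$.

\emph{Step 1: if $\cJ_I\otimes k_\ell$ is acyclic for every $\ell$, then $\cJ_I$ is contractible.} The complex $\cJ_I\otimes k_\ell$ is bounded and free over $k_\ell[x_1,\dots,x_b]$, so it stays acyclic when we set $t$ and the $x_i$ to zero. Modulo the $x_i$ and the $u_j,v_j$ with $j\ne n$, an entry of the differential of $\cJ_I$ is a multiple of a monomial $u_n^iv_n^{i'}$. This monomial has $q$-degree $-2n(i+i')$, so $i=i'=0$ by the choice of $N$. Hence the finite free complex over $\Z$ obtained from $\cJ_I$ by setting \emph{all} the variables to zero is acyclic modulo every prime, and so is acyclic. The ring $A[x_1,\dots,x_b]$ is positively graded once we put $a_1=a_2=q^{N+1}$. By the graded Nakayama lemma, $\cJ_I$ is contractible.

\emph{Step 2: the filtration on $\cN(D^j)$.} By Lemma \ref{acyclic}, the complexes $K_f(S)\otimes k_\ell$ are resolutions of torsion-free $k_\ell$-modules. So by Lemma \ref{compare}, the labeling filtration specializes to a filtration of $\cN(\widehat D)$ with torsion-free graded pieces, and $\cN(\widehat D)_I$ is quasi-isomorphic to $\cJ_I\otimes k_\ell$.

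After $t$ is inverted, the elements $x_e^n/t$ act as commuting idempotents. On the graded piece at $f$ they act by $f(e)-1$. Thus $\cN(\widehat D)[t^{-1}]$ is a direct sum of simultaneous eigenspaces indexed by labelings, and the filtration is obtained by intersecting $\cN(\widehat D)$ with sums of these eigenspaces.

By Lemma \ref{RII} and downward induction, each $\cN(D^j)$ is torsion-free, and after inverting $t$ it splits in the same way over the labelings of $D^j$. We filter it by the same rule.

\emph{Step 3: the induction.} For an interval $I$ of labelings of $D^j$, let $\hat I$ be the smallest interval of labelings of $\widehat D$ containing $\hat g$ for all $g\in I$. We prove the following by downward induction on $j$.
\begin{itemize}
\item[(a)] The labelings of $\widehat D$ which are not straight extensions from $D^j$ are partitioned into intervals on which the subquotients of $\cJ$ are contractible.
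\item[(b)] For every $\ell$ and every interval $I$ of labelings of $D^j$, the complexes $\cJ_{\hat I}\otimes k_\ell$ and $\cN(D^j)_I$ have isomorphic homology.
\end{itemize}
For $j=m$, (a) is vacuous and (b) is part of Step 2. Assume them for $j$. Group the labelings of $D^j$ into \emph{classes} which agree off the new bigon. The bigon is numbered last, so the classes are intervals. The maps of Lemma \ref{RII} commute with the idempotents of the edges off the bigon. Hence, if an interval $I'$ is a union of classes, then
\begin{equation}\label{coarse}
\cN(D^j)_{I'}\simeq\cN(D^{j-1})_I,
\end{equation}
where $I$ consists of the labelings whose straight extensions lie in $I'$.

Consider the class of the straight extension of a labeling of $D^{j-1}$. If the two strands in the move have different labels, the class has no other member. If they have the same label, it has one other member $g$, in which the bigon carries the opposite label. This labeling turns at both new crossings. They have opposite signs, and the bigon lies on the same side at both. So $g$ is not admissible, and $\cJ_{\hat g}$ is contractible.

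Any other class $I'$ contains no straight extension. By (\ref{coarse}), (b) and Step 1, $\cJ_{\hat I'}$ is contractible.

The partition for $j-1$ consists of these intervals $\hat I'$, the singletons $\{\hat g\}$ just found, and those intervals of the old partition which are not contained in any $\hat I'$. This proves (a). To prove (b), take an interval $I$ for $D^{j-1}$, and let $I'$ be the smallest interval for $D^j$ which is a union of classes and contains the straight extensions of $I$. The complement of $\hat I$ in $\hat I'$ is a union of intervals of the new partition. So $\cJ_{\hat I}\otimes k_\ell$ and $\cJ_{\hat I'}\otimes k_\ell$ have isomorphic homology, and (b) follows from (\ref{coarse}).

The theorem is (a) for $j=0$. In the decorated case, the endpoints of each interval give $e_0$ the same label, and hence so does everything between them.
\end{proof}

\subsection{Proofs of the Main Results}

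\begin{proof}[Proof of Theorems \ref{chain} and \ref{marked}]
Take $N$ as in Theorem \ref{cancel}, with $N\ge\deg p_1,\deg p_2$. Coarsen the filtration on $\cM_P(\widehat D)$ by treating each interval from that theorem as a single step. Apply the horseshoe lemma, using $\cJ_{\hat f}$ for each admissible labeling $f$ of $D$ and the zero complex for every other step. This gives a triangular differential on the sum of these $\cJ_{\hat f}$, together with a homotopy equivalence to $C_P(\widehat D)$. Tensoring with $k$ along the map $A\to k$ which sends $P_i$ to $p_i$ proves Theorem \ref{chain}.

For Theorem \ref{marked}, apply the same argument over $\overline A$ to the subcomplex $\cM'$, using Lemma \ref{mark}. Then tensor along the map $\overline A\to k$ which sends $x_*$ to $U$. Under the stated hypotheses both ring maps are graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{extreme}]
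Take $p_1=p_2=0$ in Theorem \ref{chain}. These are homogeneous of every degree, so $a_1$ and $a_2$ are independent. Filter $\bigoplus J_f$ by labelings, and refine this filtration by the homological degree in the factors $\mathcal K_c$. In the associated graded complex the differentials of the $\mathcal K_c$ vanish. The K\"unneth formula now gives the first page in Theorem \ref{main}.

For a clockwise braid, let $D_{f,j}$ have $b_j$ strands, so that $r(D_{f,j})=-b_j$. The summand $H_H^{i_1}(D_{f,1})\otimes H_H^{i_2}(D_{f,2})$ appears in degree $a_1^{2(i_1+b_2)-b}a_2^{2i_2-b}$. Since $i_1\ge0$ and $i_2\le b_2$, this equals $(a_1a_2)^{2i-b}$ only when $i_1=0$ and $i_2=b_2=i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{floer}]
Apply Theorem \ref{marked} with $k=\Z_2[U]$, $p_1=x$ and $p_2=0$, so that $a_1=q$. Since $\langle S\rangle_1$ vanishes unless $|S|=0$, the complex $\cM_x(D_{f,1})$ is a single copy of $k$, on which all edge variables act by zero. Thus, up to its shift, $\overline J_f$ is quasi-isomorphic to the middle HOMFLY-PT complex of $D_{f,2}$ tensored with the cone of an edge variable at each turn. Its homology is the summand of (\ref{dowlin}) indexed by $f$. For the reduced version take $k=\Z_2$ and $U=0$.
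\end{proof}

\appendix

\section{Freeness of Hochschild Cohomology}

We prove Lemma \ref{free} by the usual induction on singular braids, as in \cite{Rasmussen}. Write $S$ as a word in $\sigma_1,\dots,\sigma_{b-1}$, and induct first on $b$ and then on the length of the word. Over $\Z$ there are isomorphisms of bimodules \cite{EK,Krasner}
\begin{gather*}
B(\sigma_i\sigma_i)\cong(q+q^{-1})B(\sigma_i),\qquad B(\sigma_i\sigma_j)\cong B(\sigma_j\sigma_i)\quad(|i-j|>1),\\
B(\sigma_i\sigma_{i+1}\sigma_i)\oplus B(\sigma_{i+1})\cong B(\sigma_{i+1}\sigma_i\sigma_{i+1})\oplus B(\sigma_i).
\end{gather*}
The polynomial $\langle S\rangle_n$ satisfies the corresponding relations, and does not depend on the position of the point at infinity. A graded summand of a finitely generated graded free $R$-module is free. So the lemma holds for a word containing a square, and its truth is unaffected by braid relations. Using braid relations, any word can be changed to one which contains a square or contains $\sigma_{b-1}$ at most once. In the second case, let $S_0$ be obtained by deleting this letter and the last strand.

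If $\sigma_{b-1}$ does not occur, then $\HH^\bullet(S)=\HH^\bullet(S_0)[x_b]\otimes\Lambda[\theta_b]$. This is free, and
\[
\chi_S=\frac{a^{-1}-a}{q^{-1}-q}\,\chi_{S_0}.
\]

If $\sigma_{b-1}$ occurs once, then $x_b'-x_b=\beta'-\beta$ at that vertex. Its kernel on $B(S)$ is generated by $\alpha'-\beta$ and is isomorphic to $qB(S_0)[x_b]$, and its cokernel is $q^{-1}B(S_0)[x_b]$. There is thus a long exact sequence
\[
\cdots\to q\,\HH^i(S_0)[x_b]\to\HH^i(S)\to q^{-1}\HH^{i-1}(S_0)[x_b]\to\cdots .
\]
The connecting maps vanish over $\Frac R$, where $B(S)$ is a product of fields. They are maps between free modules, so they vanish. Hence $\HH^i(S)$ is free, and
\[
\chi_S=\frac{qa^{-1}-q^{-1}a}{q^{-1}-q}\,\chi_{S_0}.
\]

At $a=q^n$ the two factors are the quantum integers $[n]$ and $[n-1]$. These are the factors by which $\langle S\rangle_n$ differs from $\langle S_0\rangle_n$ in the two cases, which completes the induction. \qed

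\end{document}
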